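\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\mathop{\rm Op}\nolimits}
\newcommand{\cN}{{\cal N}}
\newcommand{\cI}{{\cal I}}
\newcommand{\dv}{\mathop{\rm div}}

\begin{document}
\begin{frontmatter}
\title{Multichannel quantum defect theory: from the quantum Poincar\'e map to the statistics of levels.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multichannel quantum defect theory (MQDT) is known to define an exactly unitary quantum Poincar\'e map. We consider the semi-classical Rydberg molecule at strong coupling and off resonance, including the recoil of the core. We prove that almost all eigenstates equidistribute, that almost all eigenphases move with the same velocity, and that the spacings of the energy levels reproduce those of the eigenphases. The rates are explicit, and neither ergodicity nor randomness is assumed.

PACS: 05.45.Mt; 33.80.Rv; 03.65.Sq
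\end{abstract}
\end{frontmatter}

The quantum Poincar\'e map (QPM) of Bogomolny \cite{Bogo} replaces a bound system by a matrix $T(E)$, which has the eigenvalue one when $E$ is an energy level. Leyvraz, M\'endez-S\'anchez, Lombardi and Seligman \cite{LMLS} found that MQDT gives such a matrix in a finite and exactly unitary form. Dietz, Lombardi and Seligman \cite{DLS} extended it to open channels. It was observed numerically in Ref.~\cite{LMLS} that at strong coupling the eigenphases of $T(E)$ move with nearly equal velocities. This property is what should make the levels fluctuate like the eigenphases.

The explanation offered by Leyvraz, M\'endez and Seligman \cite{LMS} is heuristic, and two things are missing for a proof. First, it appeals to Shnirelman's theorem \cite{QE}, which requires an ergodic classical map. The molecular map is not known to be ergodic. Its relative, the standard map, has elliptic islands at arbitrarily large couplings \cite{Duarte}, and even the positivity of its entropy was announced only this year \cite{Entropy}. Second, one has to pass from velocities to spacings. Berkolaiko and Winn \cite{BW} did so for quantum graphs in the limit of equal bond lengths, where all velocities are equal from the outset. In the molecule the corresponding quantities are the Kepler periods, whose relative spread stays finite. Recent results for random quantum graphs \cite{MO} concern mesoscopic scales.

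We shall fill both gaps. For coupling $K$ and electronic angular momentum $L$, the variance of the velocities is generically at most of order $K^{-1/4}+\log K/\log L$. Level spacings and eigenphase spacings then agree up to the cube root of this quantity. Ergodicity is replaced by decay of correlations over a finite time. Such decay was proved for the standard map in Refs.~\cite{Blumenthal} by following stretched curves; we adapt that idea, with vector fields in place of curves.

We first recall the classical and quantum maps. Next we state and prove the bound on the velocities, and then the passage to the levels. We end with two applications, to the molecule and to a random core.

The model is that of Refs.~\cite{LLBB,LMLS}, with the scaling and canonical variables of Ref.~\cite{DLS}. We fix $j>1$, $a>0$ and $\varepsilon<a(j-1)^2/2$. The total angular momentum $J$ is the integer nearest to $jL$, the moment of inertia of the core is $I=L^4/a$, and the energy is near $E_0=\varepsilon/L^2$, in atomic units. All channels are then closed for large $L$.

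The direction of ${\bf L}$ is a point $(x,y,z)=(\rho\cos\varphi,\rho\sin\varphi,z)$ of the unit sphere, with $OZ$ along the core axis and ${\bf J}$ in the plane $OXZ$. Integrals over the sphere refer to the normalized area. The Poisson bracket is $\{f,g\}=f_zg_\varphi-f_\varphi g_z$, and a function $A$ generates the flow $\dot f=\{A,f\}$. The angular momentum of the core, divided by $L$, is given by
\begin{equation}
\cN^2=j^2+1-2z^2-2x\sqrt{j^2-z^2},\qquad j-1\le\cN\le j+1. \label{N}
\end{equation}
The Poincar\'e map $\Phi$ is a free flight $R$ followed by the collision $\varphi\to\varphi+Kz$. The map $R$ is the flow of $\cN$ for the time
\begin{equation}
\omega(\cN)=2\pi a\cN\,(a\cN^2-2\varepsilon)^{-3/2}, \label{omega}
\end{equation}
the angle through which the core turns in one Kepler period.

To make $R$ explicit put $\eta=\{\cN,z\}=-y\sqrt{j^2-z^2}/\cN$. Eliminating $x$ and $y$ gives
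\[
z^2+\eta^2=s^2,\qquad s^2=1-u^2,\qquad u=\frac{\cN_*^2-\cN^2}{2\cN},\qquad \cN_*^2=j^2-1 .
\]
Hence $\{\cN,\eta\}=-z$. Since $(\cN,z,\eta)$ determine the point, the relations $z=s\sin\vartheta$, $\eta=s\cos\vartheta$ define action-angle variables $(\cN,\vartheta)$. In particular $\cN$ is uniformly distributed. For $Z=z\circ R$ and $\tilde\eta=\eta\circ R$ we get
\begin{gather}
Z=z\cos\omega+\eta\sin\omega,\qquad \tilde\eta=\eta\cos\omega-z\sin\omega, \notag\\
b:=Z_\varphi=\{z,Z\}=uu'\sin\omega-\omega'\eta\tilde\eta , \label{b}
\end{gather}
where primes denote $d/d\cN$, and $u'<0$.

We assume that the molecule is \emph{off resonance}, by which we mean
\begin{equation}
\sin\omega(\cN_*)\ne0. \label{NR}
\end{equation}
For given $j$ and $a$ this excludes finitely many $\varepsilon$. It has two consequences. The poles lie on the curve $\cN=\cN_*$, so $R$ maps no pole to a pole. Every parallel $z={\rm const}\in(-1,1)$ meets this curve at two points with opposite $\eta\ne0$. Thus the analytic function $Z$ is not constant on the parallel, and $b$ has finitely many zeros there. Both facts also hold for $R^{-1}$, which is obtained by $\omega\to-\omega$ and for which $b$ is replaced by $-b\circ R^{-1}$.

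In the quantum problem there are $n=L+1$ channels $N=J-L,J-L+2,\dots,J+L$. The effective quantum numbers and the quantum defects are
\[
\nu_N(E)=\big(N(N+1)/I-2E\big)^{-1/2},\qquad \mu_\Lambda=\mu_0-K\Lambda^2/(4\pi L),
\]
and we regard them as diagonal matrices. The two bases are related by the orthogonal matrix $U_{N\Lambda}=(-1)^{J-N+\Lambda}(2-\delta_{\Lambda0})^{1/2}\langle L,-\Lambda,J,\Lambda|N,0\rangle$, $0\le\Lambda\le L$. Bound states correspond to the kernel of ${\sf S}={\rm Im}\,{\sf E}$, where ${\sf E}=e^{i\pi\nu}Ue^{i\pi\mu}$. The QPM of Ref.~\cite{LMLS} is ${\sf E}^t{\sf E}$. Since $1-{\sf E}^t{\sf E}=-2i{\sf E}^t{\sf S}$, its fixed vectors are exactly this kernel. We use the unitarily equivalent matrix
\begin{equation}
T(E)=We^{2\pi i\nu(E)},\qquad W=Ue^{2\pi i\mu}U^t. \label{T}
\end{equation}

The eigenphases $\theta_k$ and orthonormal eigenvectors $\psi_k$ of $T$ are taken analytic in $E$ \cite{Kato}. Let $\tau_N=2\pi\nu_N^3$ be the Kepler periods and $\bar\tau(E)$ their mean over the channels. We unfold the energy by $t=\int_{E_0}^E\bar\tau\,dE$. From $dT/dE=iT\tau$ we have the usual formula \cite{LMS,KS} for the velocities,
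\begin{equation}
v_k=d\theta_k/dt=\langle\psi_k|\tau|\psi_k\rangle/\bar\tau . \label{v}
\end{equation}

We identify the channel space with the vectors of the spin $L$ space that are even under $\Lambda\to-\Lambda$. A function on the sphere is quantized with spin coherent states, $\Op f=(2L+1)\int f(\Omega)\,|\Omega\rangle\langle\Omega|$. Thus $\langle\psi|\Op f|\psi\rangle$ is the mean of $f$ in the Husimi distribution of $\psi$. Our first result is the following.

\textbf{(A)} \emph{Assume (\ref{NR}). Fix a smooth real function $f$ and a window $|E-E_0|\le\Gamma=\Gamma_0/L^3$. For all large $L$, all $K\ge2$ and all $\mu_0$,}
\begin{gather}
\frac1n\sum_k\Big(\langle\psi_k|\Op f|\psi_k\rangle-\int f\Big)^2+\frac1n\sum_k(v_k-1)^2\le\Delta, \label{A}\\
\Delta=C\Big(K^{-\gamma}+\frac{\log K}{\log L}\Big), \notag
\end{gather}
\emph{with $C$ independent of $L$, $K$ and $\mu_0$. The sums may run over the eigenvectors of $T(E)$ at any one energy in the window, or over all bound states in the window. One can always take $\gamma=1/9$. For each $j$ one can take $\gamma=1/4$ on an open set of $(a,\varepsilon)$ of full measure.}

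The proof has six steps, of which the first three are classical. We may suppose $\int f=0$. The letter $C$ denotes constants which may depend on $j,a,\varepsilon,\Gamma_0$ and $f$.

(i) \emph{The region of weak stretching is small.} Put $\xi=Kb^2$, $w=1/(1+\xi)$ and $\delta=\int w$. Clearly $\delta\ge1/(CK)$. We claim that
\begin{equation}
\delta\le CK^{-2\gamma}. \label{delta}
\end{equation}
It suffices to show that the set $|b|\le h$ has area at most $Ch^{4\gamma}$ for small $h$.

By (\ref{b}), $b=B_0(\cN)+B_1(\cN)\cos(2\vartheta+\omega)$ with $B_1=-s^2\omega'/2$. At fixed $\cN$ the angles with $|b|\le h$ have measure at most $C\min(1,\sqrt{h/|B_1|})$. The zeros of $s^2$ are simple, and so are those of $\omega'$, which is a nonvanishing multiple of $a\cN^2+\varepsilon$. The zeros of $B_1$ are therefore at most double. The area is then at most $Ch^{1/2}|\log h|\le Ch^{4/9}$, which gives $\gamma=1/9$.

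If zero is a regular value of $b$, the area is $O(h)$ and $\gamma=1/4$. This is an open condition on $(a,\varepsilon)$. By Sard's theorem it holds almost everywhere, provided zero is a regular value of $b$ as a function of the point and of $(a,\varepsilon)$ together.

To check this, fix the point. By (\ref{omega}), $\omega'/\omega$ depends only on $\varepsilon/a$, with nonzero derivative, and $\omega\propto a^{-1/2}$ at fixed $\varepsilon/a$. So $(\omega,\omega')$ can replace $(a,\varepsilon)$ as local parameters. Suppose $b=\partial b/\partial\omega'=0$, that is, $\eta\tilde\eta=0$ and $u\sin\omega=0$. If $\sin\omega=0$, then $\eta=\tilde\eta=0$ and $\partial b/\partial\omega=\pm uu'$, which is nonzero by (\ref{NR}). Otherwise $u=0$ and $s=1$, so the point or its image is a pole. At a pole $b=xZ_y-yZ_x$ has a gradient of the same length as that of $Z$, and this is nonzero because the image is not a pole. If the image is a pole we apply the same argument to $R^{-1}$. This proves (\ref{delta}).

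(ii) \emph{The limiting Markov chain has a gap.} Let $P$ be the average over $\varphi$. For functions $g$ of $z$ define $Mg=P[g(Z)]$. This operator preserves the mean and does not increase the $L^2$ or the supremum norm. We claim that, for some $0<\lambda<1$,
\begin{equation}
\|Mg\|_2\le\lambda\|g\|_2\qquad\text{if }\textstyle\int g=0. \label{gap}
\end{equation}

First, $M$ is compact. Split its bilinear form $\int g_1(z)g_2(Z)$ according to whether $|b|\ge h$ or $|b|<h$. The first region is covered by finitely many patches on which $(z,Z)$ are coordinates with Jacobian bounded below. It contributes an operator with a bounded kernel.

For the second region choose $z_0<1$ such that $\min(|z|,|Z|)\le z_0$ everywhere; this is possible because no pole goes to a pole. The fraction of a parallel on which $|b|\le h$ is upper semicontinuous in $z$ and decreases to zero with $h$. By Dini's theorem it does so uniformly for $|z|\le z_0$. By Schwarz's inequality the part $|b|<h$, $|z|\le z_0$ therefore contributes an operator whose norm tends to zero with $h$. The remaining part has $|Z|\le z_0$ and is treated in the same way with $R^{-1}$. So $M$ is a norm limit of compact operators.

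If (\ref{gap}) failed, compactness would give a nonzero $g$ of mean zero with $\|Mg\|_2=\|g\|_2$. As $P$ is an orthogonal projection, $g(Z)=g_1(z)$ almost everywhere, with $g_1=Mg$. Near a point with $b\neq0$ the variables $z$ and $Z$ are independent, so $g_1$ is constant near that value of $z$. Every parallel contains such a point. Hence $g_1$ and $g$ are constant, a contradiction.

(iii) \emph{Correlations decay.} We show that for $l\ge1$
\begin{equation}
\Big|\int f\cdot(f\circ\Phi^l)\Big|\le C(\lambda^l+l\delta). \label{corr}
\end{equation}
Write $\Psi=\varphi\circ R$ and $\tilde\rho=\rho\circ R$, so that $\Phi(z,\varphi)=(Z,\Psi+KZ)$. In the round metric $\partial_\varphi$ and $dz$ have length $\rho$, while $\partial_z$ and $d\varphi$ have length $1/\rho$. With $c_0=\max\|DR\|^2\ge1$ this gives
\begin{equation}
|b|\le\sqrt{c_0}\,\rho\tilde\rho,\qquad |Z_z|,\ |\Psi_z|,\ |\Psi_\varphi|\le\frac{\sqrt{c_0}}{\rho\tilde\rho}\le\frac{c_0}{|b|}. \label{geom}
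\end{equation}

Let $\xi_0=16c_0$. For $\xi>\xi_0$ put $\chi=1-\xi_0/\xi$ and $\alpha=\chi/(Kb)$; elsewhere put $\chi=\alpha=0$. These are Lipschitz functions of $b$. By (\ref{geom}) they vanish near the poles and near their preimages. From the definitions,
\begin{equation}
|\alpha|\le\tfrac12,\qquad (1-\chi)+|\alpha|+|\alpha Z_z|+|d\alpha/db|\le Cw. \label{alpha}
\end{equation}
We define Lipschitz vector fields $Y_l=p_l\partial_\varphi+q_l\partial_z$ by
\[
Y_0=f\,\partial_\varphi,\qquad Y_{l+1}=\Phi_*(\alpha Y_l),
\]
where $\Phi_*$ is the push-forward. The factor $\alpha$ compensates the stretching and removes the region where it fails.

Suppose that $|q_l|\le2|p_l|/K$, which is true for $l=0$. Applying $\alpha Y_l$ to $Z$ and to $\Psi+KZ$, and using (\ref{geom}), we find
\[
q_{l+1}\circ\Phi=p_l\,\chi\,(1+e_1)/K,\qquad p_{l+1}\circ\Phi=p_l\,\chi\,(1+e_2),
\]
where $|e_1|\le2c_0/\xi\le1/8$ and $|e_2|\le4c_0/\xi\le1/4$ on the support of $\chi$. Thus $|q_{l+1}|\le2|p_{l+1}|/K$. Moreover $\chi(1+e_2)$ lies in $[0,1]$ and differs from one by at most $Cw$. By induction, for all $l$,
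\begin{equation}
|p_l|\le\|f\|_\infty,\qquad |q_l|\le 2\|f\|_\infty/K,\qquad \|p_{l+1}\circ\Phi-p_l\|_1\le C\delta. \label{p}
\end{equation}

As $\Phi$ preserves area, $(\dv Y_{l+1})\circ\Phi=\alpha\dv Y_l+Y_l\alpha$. On the support of $\alpha$ we have $|b_\varphi|\le C$ and $|b_z|\le C/\rho\le C\sqrt K$, so that $|Y_l\alpha|\le Cw$. Since $\dv Y_0$ is bounded, (\ref{alpha}) gives $\|\dv Y_1\|_1\le C\delta$. It also gives $\|\dv Y_{l+1}\|_1\le\frac12\|\dv Y_l\|_1+C\delta$. Hence $\|\dv Y_l\|_1\le C\delta$ for all $l\ge1$.

For a Lipschitz function $F$ let $\cI F$ be the primitive in $\varphi$ of $F-PF$ that has mean zero on each parallel. The operator $\cI$ is a convolution in $\varphi$ with a bounded kernel. It is thus bounded on $L^1$ and $L^\infty$ and commutes with $\partial_z$. Now $p_l(F-PF)=Y_l(\cI F)-q_l\,\cI F_z$. For $l\ge1$ the field $Y_l$ vanishes near the poles, and integration by parts yields
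\begin{equation}
\Big|\int p_l\,(F-PF)\Big|\le C\delta\|F\|_\infty+CK^{-1}\|\cI F_z\|_1 . \label{ibp}
\end{equation}

For $F=f$ the right side is $O(\delta)$, because $1/\rho$ is integrable. Next take $F=\chi g(Z)=K\alpha Z_\varphi\,g(Z)$ with $g$ smooth. The key point is the identity
\[
F_z=K\,\partial_\varphi\big(\alpha Z_z\,g(Z)\big)+K\{\alpha,Z\}\,g(Z).
\]
Since $\cI\partial_\varphi=1-P$, no derivative of $g$ survives in $\cI F_z$. By (\ref{alpha}) we have $|\alpha Z_z|+|\{\alpha,Z\}|\le Cw$, so $\|\cI F_z\|_1\le CK\delta\|g\|_\infty$. Also $\|F-g(Z)\|_1\le C\delta\|g\|_\infty$. With (\ref{p}) and (\ref{ibp}) we obtain, for $l\geq1$,
\[
\int p_{l+1}\,g(z)=\int p_l\,g(Z)+O(\delta\|g\|_\infty)=\int p_l\,Mg+O(\delta\|g\|_\infty).
\]
By approximation this holds for every bounded measurable $g$, so it can be iterated. As $\|p_l-f\circ\Phi^{-l}\|_1\le Cl\delta$ by (\ref{p}), we get
\[
\int f\cdot(f\circ\Phi^l)=\int p_l\,Pf+O(l\delta)=\int p_1\,M^{l-1}Pf+O(l\delta).
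\]
Now (\ref{gap}) proves (\ref{corr}). For the time average $f_m=m^{-1}\sum_{l=0}^{m-1}f\circ\Phi^l$ it follows that
\begin{equation}
\int f_m^2\le C(m^{-1}+m\delta). \label{fm}
\end{equation}

(iv) \emph{The matrix $T$ quantizes $\Phi$.} Let $|g|_d$ be the $C^d$ norm. We use $\|\Op g\|\le\|g\|_\infty$ and the estimates
\begin{align*}
\|\Op g_1\Op g_2-\Op(g_1g_2)\|&\le C|g_1|_2|g_2|_2/L,\\
\|iL[\Op g_1,\Op g_2]-\Op\{g_1,g_2\}\|&\le C|g_1|_3|g_2|_3/L,
\end{align*}
which are the case of the sphere in Theorem 1.1 of Charles and Polterovich \cite{CP}. We say that a matrix $\hat A$, depending on $L$, has the symbol $A$ if for some fixed $d$ and all smooth $g$
\[
\|\hat A-\Op A\|\le C/L,\qquad \|iL[\hat A,\Op g]-\Op\{A,g\}\|\le C|g|_d/L .
\]
Since $L_x=(L+1)\Op x$, and likewise for $y$ and $z$, the spin matrices divided by $L$ have the symbols $x,y,z$. The property is preserved by sums and, by Leibniz's rule, by products.

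It is also preserved when we apply to a Hermitian $\hat A$ a function $G$ that is smooth near the range of $A$. Indeed Duhamel's formula gives $e^{i\zeta\hat A}=\Op e^{i\zeta A}+O((1+|\zeta|)^3/L)$ for real $\zeta$. Inserting this in
\[
[e^{i\zeta\hat A},\Op g]=i\int_0^\zeta e^{i\zeta_1\hat A}\,[\hat A,\Op g]\,e^{i(\zeta-\zeta_1)\hat A}\,d\zeta_1
\]
shows that $e^{i\zeta\hat A}$ has the symbol $e^{i\zeta A}$, with constants polynomial in $\zeta$. We then cut off $G$ and integrate against its Fourier transform. The constants involve finitely many derivatives of $G$, so a smooth change of $G$ of order $1/L$ does not alter the symbol.

On the whole spin $L$ space consider
\[
\hat N^2=J(J+1)+L(L+1)-2L_z^2-\big[\big(J(J+1)-L_z(L_z-1)\big)^{1/2}L_++{\rm h.c.}\big].
\]
This is the square of the sum of two angular momenta $L$ and $J$, written in the basis $(-1)^\Lambda|L,-\Lambda\rangle|J,\Lambda\rangle$. Its eigenvalues are $N(N+1)$ with $|N-J|\le L$, and on even vectors it is diagonalized by $U$. By the rules above, $\hat N^2/L^2$ has the symbol (\ref{N}).

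In the window $L^2E=\varepsilon+O(1/L)$. Hence $-2\pi\nu/L$ has the symbol $-2\pi(a\cN^2-2\varepsilon)^{-1/2}$, whose flow at time one is $R$. Likewise $W=e^{2\pi i\mu_0}\exp(-iKL\hat A)$, where $\hat A=L_z^2/(2L^2)$ has the symbol $z^2/2$. Finally
\begin{equation}
\tau/\bar\tau=\Op f_\tau+O(1/L),\qquad f_\tau\propto(a\cN^2-2\varepsilon)^{-3/2},\qquad \int f_\tau=1, \label{tau}
\end{equation}
because $\bar\tau$ is a Riemann sum over the uniformly distributed variable $\cN$.

If $\phi_\zeta$ is the flow of $A$, differentiation along the flow gives
\[
\|e^{i\zeta L\hat A}\Op g\;e^{-i\zeta L\hat A}-\Op(g\circ\phi_\zeta)\|\le\frac CL\int_0^\zeta|g\circ\phi_{\zeta_1}|_d\,d\zeta_1 .
\]
We apply this to both factors of (\ref{T}). The derivatives of the collision map are polynomially bounded in $K$, and $K\ge2$. So there is a constant $c\ge1$ with $\|T^\dagger\Op g\;T-\Op(g\circ\Phi)\|\le K^c|g|_d/L$ and $|g\circ\Phi|_d\le K^c|g|_d$. By iteration, every unit eigenvector of $T(E)$ in the window satisfies
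\begin{equation}
\langle\psi|\Op f|\psi\rangle=\langle\psi|\Op f_m|\psi\rangle+O(K^{cm}/L). \label{egorov}
\end{equation}

(v) \emph{The states obey a Bessel inequality,}
\begin{equation}
\sum_k|\psi_k\rangle\langle\psi_k|\le C . \label{bessel}
\end{equation}
At one energy this holds with $C=1$. Bound states belong to different matrices $T(E_k)$ and need not be orthogonal. For them we borrow a standard device of spectral averaging.

If ${\rm Im}\,E>0$, then ${\rm Im}\,\nu_N>0$ and $\|T(E)\|<1$. For a unit vector $\psi$, the function
\[
H(E)=i\langle\psi|(1+T)(1-T)^{-1}|\psi\rangle
\]
thus has a positive imaginary part in the upper half plane. On the real axis it equals $-\sum_k|\langle\psi|\psi_k\rangle|^2\cot(\theta_k/2)$. Each bound state therefore contributes an atom $2|\langle\psi|\psi_k\rangle|^2/\langle\psi_k|\tau|\psi_k\rangle$ at $E_k$ to the positive measure in the Herglotz representation of $H$. The Poisson kernel at $E_0+i\Gamma$ is at least $1/(2\Gamma)$ on the window. Hence
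\[
\sum_k\frac{|\langle\psi|\psi_k\rangle|^2}{\Gamma\,\langle\psi_k|\tau|\psi_k\rangle}\le{\rm Im}\,H(E_0+i\Gamma)\le\frac{2}{1-\|T(E_0+i\Gamma)\|}.
\]
In our scaling $\Gamma\tau_N$ is bounded above, and ${\rm Im}\,\nu_N(E_0+i\Gamma)=\Gamma\nu_N(E_0)^3+O(1/L)$ is bounded below by a positive constant. This proves (\ref{bessel}). Taking the trace shows that there are at most $Cn$ states.

(vi) \emph{We conclude as in the proof of Shnirelman's theorem} \cite{QE}. The Husimi distribution is a probability measure, so $\langle\psi|\Op f_m|\psi\rangle^2\le\langle\psi|\Op(f_m^2)|\psi\rangle$. The matrix $\Op(f_m^2)$ is positive, with trace $(2L+1)\int f_m^2$. From (\ref{egorov}), (\ref{bessel}), (\ref{fm}) and (\ref{delta}),
\[
\frac1n\sum_k\langle\psi_k|\Op f|\psi_k\rangle^2\le C\Big(\frac1m+mK^{-2\gamma}+\frac{K^{2cm}}{L^2}\Big).
\]
We take for $m$ the integer part of $\min\big(K^\gamma,\log L/(2c\log K)\big)$. If this is zero, (\ref{A}) is trivial. Otherwise we obtain the bound on the first sum in (\ref{A}). The bound on the second follows from the first, with $f=f_\tau$, by (\ref{v}) and (\ref{tau}). This completes the proof of (A).

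Some restriction on $K$ in terms of $L$ is necessary in (A). At $K=4\pi L$ the matrix $W$ is a multiple of the identity. The velocities are then the numbers $\tau_N/\bar\tau$, as for $K=0$, and their variance does not tend to zero.

We now pass from velocities to levels. Here $W$ may be any $n\times n$ unitary matrix independent of energy, and the thresholds are arbitrary; in particular $L$ need not be conserved. We lift the eigenphases to the real line and relabel them continuously so that $\theta_{k+1}\le\theta_k$ and $\theta_{k+n}=\theta_k-2\pi$. They are then piecewise analytic. Let $t_k(\beta)$ solve $\theta_k(t)=\beta$. The $t_k(0)$ are the unfolded levels, and the $t_k(\beta)$ are the levels after all quantum defects have been lowered by $\beta/2\pi$. The distances to the $r$-th neighbour, for levels and for eigenphases, are
\[
\ell_{k,r}(\beta)=\frac n{2\pi}\big(t_{k+r}(\beta)-t_k(\beta)\big),\qquad
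\sigma_{k,r}(t)=\frac n{2\pi}\big(\theta_k(t)-\theta_{k+r}(t)\big),
\]
both in units of the mean spacing. Our second result compares them.

\textbf{(B)} \emph{Suppose that for $|t|\le3\pi\kappa$ all channels are closed and $\kappa^{-1}\le\tau_N/\bar\tau\le\kappa$. Suppose also that, for almost all $\beta$,}
\begin{equation}
V(\beta):=\sum_{|t_k(\beta)|\le3\pi\kappa}\big(v_k(t_k(\beta))-1\big)^2\le n\Delta . \label{V}
\end{equation}
\emph{Then for every $\beta$ and $1\le r\le n$,}
\begin{equation}
\frac1n\sum_{|t_k(\beta)|\le\pi\kappa}\min\Big(1,\big|\ell_{k,r}(\beta)-\sigma_{k,r}(t_k(\beta))\big|\Big)\le C(r^2\Delta)^{1/3}. \label{B1}
\end{equation}
\emph{If $|F|\le1$ and $F$ has Lipschitz constant one in each of its $r$ variables, then}
\begin{multline}
\frac1{2\pi\kappa n}\bigg|\int_0^{2\pi}\!d\beta\sum_{|t_k(\beta)|\le\pi\kappa}F(\ell_{k,1},\dots,\ell_{k,r})\\
-\int_{-\pi\kappa}^{\pi\kappa}\!dt\sum_{k=1}^nF(\sigma_{k,1},\dots,\sigma_{k,r})\bigg|\le Cr^{5/3}\Delta^{1/3}. \label{B2}
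\end{multline}
\emph{Here $C$ depends only on $\kappa$.}

The sum in (\ref{B1}) has at least $n$ terms, since each eigenphase advances by at least $2\pi$ in the interval. The two terms of (\ref{B2}) are the joint spacing distributions of the levels and of the eigenphases.

To prove (\ref{B1}) we may take $\beta=0$. Write $t_k=t_k(0)$ and $\beta_k=-\theta_{k+r}(t_k)\in[0,2\pi]$. By (\ref{v}) the velocities lie between $\kappa^{-1}$ and $\kappa$, so $t_{k+r}\le3\pi\kappa$ and $\beta_k\le\kappa(t_{k+r}-t_k)$. No point lies in more than $r$ of the intervals $[t_k,t_{k+r})$. Therefore $\sum_k\beta_k\le4\pi\kappa^2r$. Since $t_{k+r}(-\beta_k)=t_k$, we have the exact relation
\[
\ell_{k,r}(0)-\sigma_{k,r}(t_k)=\frac n{2\pi}\int_{-\beta_k}^0\Big(\frac1{v_{k+r}(t_{k+r}(\beta))}-1\Big)\,d\beta .
\]
For any $\beta_*>0$ at most $Cr/\beta_*$ indices have $\beta_k>\beta_*$. For the others we apply Schwarz's inequality to the sum and the integral together. The left side of (\ref{B1}) is then at most
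\begin{equation}
\frac{Cr}{n\beta_*}+C\Big(r\int_{-\beta_*}^0V(\beta)\,d\beta\Big)^{1/2}. \label{split}
\end{equation}
The choice $n\beta_*=(r/\Delta)^{1/3}$ gives (\ref{B1}).

For (\ref{B2}) we may suppose $\Delta\le1$. By (\ref{B1}) we can replace each $\ell$ by the corresponding $\sigma$ within the stated error. If $G_{k+n}=G_k$, the substitution $\beta=\theta_k(t)$, used also in Ref.~\cite{BW}, gives
\begin{equation}
\int_0^{2\pi}d\beta\sum_{|t_k(\beta)|\le t_*}G_k(t_k(\beta))=\int_{-t_*}^{t_*}dt\sum_{k=1}^nv_k(t)\,G_k(t). \label{change}
\end{equation}
With $t_*=\pi\kappa$ and $G_k=F(\sigma_{k,1},\dots,\sigma_{k,r})$ we obtain the second term of (\ref{B2}), except for the weight $v_k$. With $G_k=(v_k-1)^2$ we obtain $\int dt\sum_k(v_k-1)^2\le Cn\Delta$. By Schwarz's inequality, removing the weight costs at most $Cn\Delta^{1/2}$ before normalization. This proves (B).

The first application is to the Rydberg molecule. The ratios $\tau_N/\bar\tau$ stay between fixed positive bounds, and the interval $|t|\le3\pi\kappa$ lies in a window of the kind allowed in (A). Since (A) holds for every $\mu_0$, it is precisely the hypothesis (\ref{V}). Thus (\ref{B1}) and (\ref{B2}) hold under the sole condition (\ref{NR}). For fixed $r$ and generic parameters the error is
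\[
O\big(K^{-1/12}+(\log K/\log L)^{1/3}\big).
\]
Let $K\to\infty$ with $\log K/\log L\to0$. For each individual molecule, all but a vanishing fraction of the level spacings then agree asymptotically with the corresponding eigenphase spacings. After averaging over $\mu_0$, the levels have a limiting spacing distribution if and only if the eigenphases have the same one.

The second application is to a core whose matrix $W$ is drawn from the circular orthogonal ensemble (COE), with any periods that satisfy the bounds in (B). At each energy $T$ is conjugate, by a diagonal unitary matrix, to $e^{i\pi\nu}We^{i\pi\nu}$. The latter again belongs to the COE, so its eigenvectors are uniform on the real unit sphere. By (\ref{v}) a velocity has mean one, and its variance is $2/(n+2)$ times that of the numbers $\tau_N/\bar\tau$.

The ensemble is invariant under $W\to e^{-i\beta}W$, so the mean of $V(\beta)$ does not depend on $\beta$. By (\ref{change}) it is at most $C$. The bounds in the proof of (B), such as (\ref{split}), are concave in $V$, so they hold in the mean with $\Delta=C/n$. By the same invariance the integral over $\beta$ in (\ref{B2}) is now superfluous. Hence the mean joint distribution of $r$ consecutive level spacings, tested against $F$, is that of the COE up to $O(r^{5/3}n^{-1/3})$. The periods need not be close to each other.

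In summary, we have proved the narrowing of the velocity distribution observed in Ref.~\cite{LMLS} and the transfer of spacing statistics inferred from it. Both hold for the deterministic molecule with recoil, whether or not its classical map is ergodic. The transfer holds for any core with a narrow velocity distribution, and it does not need the limit of equal periods taken in Ref.~\cite{BW}. We do not claim that the exponents are optimal. Nor have we shown that the eigenphases of the deterministic molecule follow random matrix theory; by (\ref{B2}), that question and the one for its levels averaged over $\mu_0$ are now equivalent.

\begin{thebibliography}{99}
\bibitem{Bogo} E. B. Bogomolny, Nonlinearity 5 (1992) 805.
\bibitem{LMLS} F. Leyvraz, R. A. M\'endez-S\'anchez, M. Lombardi and T. H. Seligman, Multichannel quantum defect theory: a quantum Poincar\'e map, arXiv:chao-dyn/9905038.
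\bibitem{DLS} B. Dietz, M. Lombardi and T. H. Seligman, Unified theory of bound and scattering molecular Rydberg states as quantum maps, arXiv:physics/0402077.
\bibitem{LMS} F. Leyvraz, R. A. M\'endez and T. H. Seligman, Structural invariance and the energy spectrum, arXiv:chao-dyn/9902009.
\bibitem{QE} A. I. Shnirelman, Uspekhi Mat. Nauk 29, no.~6 (1974) 181; Y. Colin de Verdi\`ere, Commun. Math. Phys. 102 (1985) 497; S. Zelditch, Duke Math. J. 55 (1987) 919. For maps with an ergodic component see J. Marklof and S. O'Keefe, arXiv:nlin/0404038.
\bibitem{Duarte} P. Duarte, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994) 359.
\bibitem{Entropy} OpenAI, Positive metric entropy for the standard map at large parameters, preprint (2026), github.com/openai/math; S. Slijep\v{c}evi\'c, arXiv:2611.09361.
\bibitem{BW} G. Berkolaiko and B. Winn, Relationship between scattering matrix and spectrum of quantum graphs, arXiv:0801.4104.
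\bibitem{MO} A. Maltsev and M. Osman, Mesoscopic linear statistics for two ensembles of random generalised quantum graphs, arXiv:2607.02356.
\bibitem{Blumenthal} A. Blumenthal, arXiv:1710.09058; A. Blumenthal, J. De Simoi and K. Zhang, arXiv:1806.06398.
\bibitem{LLBB} M. Lombardi, P. Labastie, M. C. Bordas and M. Broyer, J. Chem. Phys. 89 (1988) 3479.
\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators (Springer, Berlin, 1966), Chap.~II.
\bibitem{KS} T. Kottos and U. Smilansky, Ann. Phys. 274 (1999) 76.
\bibitem{CP} L. Charles and L. Polterovich, Sharp correspondence principle and quantum measurements, arXiv:1510.02450.
\end{thebibliography}

\end{document}
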